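# Estimating Direct Effects in Multivariate Response Regression with Arbitrary Hidden Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Methods that adjust a multivariate regression for hidden variables usually rely on a low-dimensional factor model. We show that the direct effects can be estimated without one. We study the model $Y_\ell=(\Psi^*_{\cdot\ell})^TX+g_\ell(Z)+E_\ell$, $1\le\ell\le m$, in which the hidden variable $Z$ may have any dimension, act nonlinearly and be strongly dependent on $X\in\mathbb R^p$. The main assumptions are that $X$ retains variation given $Z$ and that the functions $g_\ell$ are independent centered draws. With $n$ samples and $s$ relevant predictors, the minimax squared error per response for the whole matrix $\Psi^*$ is of order $s/n+\sqrt{s/m}$. A greedy step followed by one convex program attains this rate, up to a factor $\log(e+p/n)$ in the first term. It estimates no factors and satisfies a deterministic error bound. We then let each response have its own $s$ predictors, with each predictor affecting at most a small constant fraction of the responses. For sub-Gaussian $g_\ell$ the minimax rate becomes $s/n+s/m$ up to logarithms, and it is again attained in polynomial time.

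## 1. Introduction

Many studies regress a large number of responses on common predictors, while batch, cell composition, ancestry or other unrecorded causes affect both. Bing, Ning and Xu [1] analyzed this problem in the linear model $Y=(\Psi^*)^TX+(B^*)^TZ+E$, with $m$ responses and $K<m$ hidden variables. They proved that the direct effect $\Psi^*$ is not identifiable. They therefore estimated its projection $\Theta^*$ onto the orthogonal complement of the row space of $B^*$, and noted that $\Theta^*$ is close to $\Psi^*$ when this row space is random and $K=o(m)$. Their error bounds depend on the strength of the weakest hidden factor and, when $p$ exceeds the sample size, on the size of the confounding bias.

The scientific target is still $\Psi^*$, and there is seldom a reason to believe that the hidden causes are few, strong and linear. We ask how well $\Psi^*$ can be estimated when none of this is assumed. Our model is

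$$Y_\ell=(\Psi^*_{\cdot\ell})^TX+g_\ell(Z)+E_\ell,\qquad 1\le \ell\le m.\tag{1.1}$$

Here $\Psi^*\in\mathbb R^{p\times m}$ is fixed and $Z$ takes values in an arbitrary measurable space. We call the unknown functions $g_\ell$ *mechanisms*. We observe $n$ samples of $(X,Y)$ and measure error by

$$\mathrm{Err}(\widehat\Psi)=m^{-1}\|\widehat\Psi-\Psi^*\|_F^2 .$$

Linear mechanisms give the model of [1]. No causal order between $X$ and $Z$ is imposed, so $Z$ may contain both confounders and mediators.

### 1.1. Our contributions

**Identifiability.** Two conditions can replace the factor model. The first is *overlap*: the hidden term cannot reproduce a sparse combination of the predictors. The second is that the hidden term is nearly orthogonal, across responses, to the direct effects. This holds when the mechanisms are drawn independently. Proposition 1 shows that any two explanations of the data with these properties are close.

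**Estimation of $\Psi^*$.** We select a set of predictors greedily and then choose linear combinations of the samples that preserve their effects while suppressing everything else. The choice is a convex program. Theorem 2 bounds the error for every realization of the hidden term, with no condition on its rank, spectrum or incoherence.

**Statistical guarantees.** Write $L=\log(e+p/n)$. Theorems 3–5 give the following orders.

| Sparsity of $\Psi^*$ | Lower bound | Polynomial-time upper bound |
|---|---|---|
| At most $s$ nonzero rows | $\dfrac sn+\sqrt{\dfrac sm}$ | $\dfrac{sL}n+\sqrt{\dfrac sm}$ |
| At most $s$ nonzeros per column and $\alpha m$ per row | $\dfrac{s\log(p/s)}n+\dfrac{s\log\{(p\wedge m)/s\}}m$ | $s\log(pm)\Big(\dfrac Ln+\dfrac1m\Big)$ |

The first class is that of [1]. There an exhaustive search attains the lower bound, so the minimax rate is determined up to constants. In the second class $\alpha>0$ is a small constant. Up to logarithms, arbitrary hidden variables cost nothing once $m\gtrsim n^2/s$ in the first class, and once $m\gtrsim n$ in the second. Proposition 6 shows that column sparsity alone suffices for consistency.

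### 1.2. Related literature

Surrogate variable analysis [3–6] treats low-dimensional $X$ and finitely many linear factors. The closest work with $p>n$ is [1] and its sequel [2]. The latter gives inference on $\Psi^*$ for a fixed number of pervasive factors, when the rows of $\Psi^*$ have $\ell_1$ norm $o(m)$. Ouyang et al. [7] allow generalized linear responses, given the number of latent variables and a suitable initial estimator. Spectral deconfounding [8] needs only one response, but requires the hidden variables to affect many predictors. Nonlinear hidden effects appear in [9–11], with low-dimensional predictors and either control outcomes or a smooth low-dimensional latent structure. We know of no earlier minimax theory for a high-dimensional $\Psi^*$ with hidden variables of unrestricted dimension.

Several ingredients come from elsewhere. Random loadings are used in [1, Section 5.5], and independence of mechanisms is an identification principle in [13]. Kang, Ye and Eskin [12] proposed adjusting through the between-sample covariance of the responses. Our convex program descends from Capon's minimum variance filter [14] and its norm-constrained version [15]. Its balance constraint is modeled on the debiased lasso [16]. We also use simultaneous orthogonal matching pursuit [17], robust regression by hard thresholding [18] and the sparsification argument of [19].

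### 1.3. Outline

Section 2 treats identifiability and estimation under row sparsity, and Section 3 gives the rates. Section 4 allows the responses to have different supports. Proofs are in the appendices.

### 1.4. Notation

We write $\|\cdot\|$ for the Euclidean norm, and $\|\cdot\|_{op}$, $\|\cdot\|_F$, $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms. For a matrix $A$, $A_J$ selects columns, $A_{J\cdot}$ selects rows, $A_{JI}$ selects both, and $A^+$ is the pseudoinverse. A vector $\xi$ is $\gamma$ sub-Gaussian if $\mathbb Ee^{a^T\xi}\le e^{\gamma^2\|a\|^2/2}$ for all $a$. The map $\mathcal S_t$ replaces each row $a$ of a matrix by $(1-t/\|a\|)_+a$. Thus $d_t(A)=\|\mathcal S_t(A)\|_F$ is the distance from $A$ to the matrices whose rows have norm at most $t$, and

$$d_{t+t'}(A+A')\le d_t(A)+d_{t'}(A').\tag{1.2}$$

## 2. Identifiability and estimation under row sparsity

The pairs $(X_i,Z_i)$, $i\le n$, are i.i.d. The mechanisms are drawn once, independently of these pairs. The errors are centered, independent of each other and of everything else, and their laws may depend on $\ell$. Probabilities include the draw of the mechanisms. Fix $\gamma\ge2$ and $0<\kappa_0\le1/2$.

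**Assumption 1 (overlap).** Each coordinate of $X$ is $\gamma$ sub-Gaussian. Given $Z$, the vector $X-\mathbb E[X\mid Z]$ is $\gamma$ sub-Gaussian with covariance at least $\kappa_0I_p$.

**Assumption 2 (independent mechanisms).** The $g_\ell$ are independent and $\mathbb Eg_\ell(z)=0$ for each $z$. Moreover, $\mathbb E\{g_\ell(Z)+E_\ell\}^2\le\gamma^2$ for all $\ell$, and $m^{-1}\mathbb E\|(\Psi^*)^TX\|^2\le\gamma^2$.

For Gaussian $(X,Z)$ with well-conditioned $\mathrm{Cov}(X)$, Assumption 1 asks that the canonical correlations stay away from one. This is a quantitative form of the rank condition in [1]. The assumption also covers the confounding model $X=DZ+W'$ raised in the discussion of [1], whether or not $D$ is dense. Some such condition is needed: if $Z$ is a coordinate of $X$, random loadings cannot be told apart from direct effects.

Let $\mathbf U$ be the $n\times m$ matrix with entries $g_\ell(Z_i)+E_{i\ell}$. We use the normalization

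$$x=\frac{\mathbf X}{2\gamma\sqrt n},\qquad \psi=\frac{2\gamma\Psi^*}{\sqrt m},\qquad y=\frac{\mathbf Y}{\sqrt{nm}},\qquad u=\frac{\mathbf U}{\sqrt{nm}},$$

so that $y=x\psi+u$ and $\mathrm{Err}(\widehat\Psi)=\|\widehat\psi-\psi\|_F^2/(4\gamma^2)$. Let $P_J^\perp$ be the projection onto the orthogonal complement of the columns of $x_J$, and $P_\psi$ the projection onto the row space of $\psi$.

### 2.1. Identifiability of $\Psi^*$

Fix $\kappa\in(0,1]$. We say that an $n\times n$ matrix $\Omega\succeq0$ has *$(q,k)$-overlap* if

$$x_T^T(I_n+k\Omega)^{-1}x_T\succeq\kappa^2I\qquad\text{for all }|T|\le q.\tag{2.1}$$

For $\Omega=uu^T$, this says that $\|x\theta-ua\|^2+\|a\|^2/k\ge\kappa^2\|\theta\|^2$ for all $a$ and all $q$-sparse $\theta$. Under Assumption 1 we take $\kappa^2=\kappa_0/(32\gamma^2)$, and Lemma 2 in Appendix B verifies (2.1).

**Lemma 1.** *Suppose (2.1) holds. Then $\|x\theta\|\ge\kappa\|\theta\|$ for every $q$-sparse $\theta$. For $|T|\le q$, put $W=(I_n+k\Omega)^{-1}$ and $H_T=Wx_T(x_T^TWx_T)^{-1}$. Then*

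$$H_T^Tx_T=I,\qquad H_T^TH_T+kH_T^T\Omega H_T\preceq\kappa^{-2}I .$$

The lemma follows from $W\preceq I_n$ and $H_T^TW^{-1}H_T=(x_T^TWx_T)^{-1}$. The filter $H_T$ passes the predictors in $T$ unchanged and nearly removes the hidden term. Its existence gives the following stability result.

**Proposition 1.** *Let $x\psi+u=x\psi'+u'$, where $\psi$ and $\psi'$ each have at most $s$ nonzero rows. If $uu^T$ and $u'u'^T$ have $(2s,k)$-overlap, then*

$$\|\psi-\psi'\|_F^2\le\frac{8s}{\kappa^2k}+\frac4\kappa\big(\|u\psi^T\|_*+\|u'\psi'^T\|_*\big).$$

This suggests an exhaustive estimator $\check\psi$. It minimizes $\|(y-x\psi')\psi'^T\|_*$, to within $1/n$, over all $\psi'$ that have at most $s$ nonzero rows and for which $(y-x\psi')(y-x\psi')^T$ has $(2s,k)$-overlap. We set $\check\psi=0$ if there is no such $\psi'$.

### 2.2. Estimation of $\Psi^*$

For a polynomial-time method, we search directly for a filter in the convex set

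$$\mathcal H_J=\{H\in\mathbb R^{n\times|J|}:\ H^Tx_J=I,\ \|H\|_{op}\le1/\kappa\}.$$

**Algorithm 1.** The inputs are $x$, $y$, $\kappa$ and an integer $k$. Put $t=1/(\kappa\sqrt k)$.

1. Start from $J=\emptyset$. While some $j$ has $\|x_j^TP_J^\perp y\|>2\|y\|_F/\sqrt k$, add $j$ to $J$.
2. Put $\widehat\Phi=x_J^+y$. Let $\widehat H$ minimize $d_t(H^Ty)$ over $H\in\mathcal H_J$, subject to
$$\max_{j\notin J}\|x_j^TH\widehat\Phi\|\le\frac{2\|y\|_F}{\kappa^2\sqrt k}.\tag{2.2}$$
3. Output $\widehat\psi_{J\cdot}=\mathcal S_t(\widehat H^Ty)$ and $\widehat\psi_{J^c\cdot}=0$.

The first step collects predictors associated with the responses, whether the association is direct or confounded. Every $H\in\mathcal H_J$ preserves their direct effects. Since these are nearly orthogonal to $u$, the objective is reduced mainly by suppressing $u$. Constraint (2.2) prevents the filter from cancelling large effects with small ones that the first step missed.

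Step 2 is a semidefinite program of polynomial size. The algorithm uses neither $s$ nor a number of hidden variables.

## 3. Statistical guarantees

### 3.1. A deterministic error bound

**Theorem 2.** *Let $y=x\psi+u$ with $\max_j\|x_j\|\le1$. Suppose that $uu^T$ has $(k,k)$-overlap and that $\psi$ has at most $s$ nonzero rows, where $1\le s\le k/4$. Put $\omega=\|uP_\psi\|_F$. Then Step 2 of Algorithm 1 is feasible, and*

$$\|\widehat\psi-\psi\|_F^2\le C_\kappa\Big\{(1+\|y\|_F^2)\frac sk+\omega\|\psi\|_F+\omega^2\Big\},$$

*where $C_\kappa$ depends only on $\kappa$.*

### 3.2. The minimax rate

Let $\mathcal M_1(s)$ be the class of models (1.1) that satisfy Assumptions 1 and 2 and in which $\Psi^*$ has at most $s$ nonzero rows.

**Theorem 3.** *For each $\delta\in(0,1)$ there are $c_1,c,C>0$, depending only on $(\gamma,\kappa_0,\delta)$, with the following property. If $1\le s\le cn/L$, then under every model in $\mathcal M_1(s)$, with probability at least $1-\delta$,*

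$$\mathrm{Err}(\check\Psi)\le C\Big(\frac sn+\sqrt{\frac sm}\Big),\qquad \mathrm{Err}(\widehat\Psi)\le C\Big(\frac{sL}n+\sqrt{\frac sm}\Big).$$

*Here $\check\Psi$ uses $k=\lfloor c_1n\rfloor$ and Algorithm 1 uses $k=\lfloor c_1n/L\rfloor$.*

**Theorem 4.** *There is an absolute constant $c>0$ such that, if $1\le s\le p$ and $s\le c(n\wedge m)$, then*

$$\inf_{\widehat\Psi}\ \sup_{\mathcal M_1(s)}\ \mathbb P\Big\{\mathrm{Err}(\widehat\Psi)\ge c\Big(\frac sn+\sqrt{\frac sm}\Big)\Big\}\ge c .$$

Algorithm 1 is therefore rate optimal when $p=O(n)$ or $m=O\{n^2/(sL^2)\}$, and within a factor $L$ of optimal otherwise.

**Remark 1 (The price of non-identifiability).** The term $\sqrt{s/m}$ is already forced by the linear Gaussian model with about $\sqrt{sm}$ hidden variables. It remains even if the loadings and the population distribution are known. It thus quantifies the non-identifiability found in [1]. Allowing nonlinear mechanisms and infinitely many hidden variables does not worsen the rate.

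**Remark 2 (Fixed loadings).** The proof of Theorem 3 uses the randomness of the mechanisms only to bound $\omega$. In the linear model with fixed $B^*$,

$$\mathbb E\omega^2\le m^{-1}\big(\mathbb E\|P_\psi(B^*)^TZ\|^2+\gamma^2s\big).$$

The first term vanishes when $\Psi^*(B^*)^T=0$, which is the case $\Psi^*=\Theta^*$. Theorem 3 then holds for every such $B^*$ that satisfies the variance bounds of Assumption 2. Weak factors, heteroscedastic errors and confounding bias of constant order are all allowed.

## 4. Extension to response-specific supports

In genetic applications different responses depend on different predictors, and all $p$ rows of $\Psi^*$ may be nonzero. We now cover this case, under a tail condition.

**Assumption 3.** The $g_\ell$ are identically distributed. Each finite linear combination $\xi=\sum_ia_ig_\ell(z_i)$ is $\gamma\sqrt{\mathrm{Var}(\xi)}$ sub-Gaussian, and each $E_\ell$ is $\gamma$ sub-Gaussian.

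An example is $g_\ell=\sum_{r\ge1}b_{\ell r}\varphi_r$, with independent standard Gaussian or Rademacher coefficients and arbitrary functions satisfying $\sum_r\mathbb E\varphi_r(Z)^2\le1$.

Let $\mathcal M_2(s)$ be the class of models satisfying Assumptions 1–3 in which $\Psi^*$ has at most $s$ nonzero entries per column and at most $\alpha m$ per row. The constants $\alpha>0$ and $C_1\ge1$ come from Lemma 3 and depend only on $\gamma$.

### 4.1. Estimation

Split the responses into three folds $\mathcal A,\mathcal B,\mathcal C$, each of size at least $m/4$. Put $t=C_1/(\kappa\sqrt k)$ and $\lambda=C_2\sqrt{\log(pm)/(km)}$, where $C_2$ is a constant.

**Algorithm 2.**

1. Obtain $J$ by applying Step 1 of Algorithm 1 to $y_{\mathcal A}$.
2. For $\ell\notin\mathcal A$, let $\widehat\phi_\ell$ minimize $\|y_\ell-x\phi\|^2+\lambda\|\phi_{J^c}\|_1$. Put $r_\ell=y_\ell-x_{J^c}(\widehat\phi_\ell)_{J^c}$.
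3. Set $R^0=0$. For $i=1,\dots,\lceil\log_2k\rceil$, let $H^i$ minimize $d_{2t}(H^Tr_{\mathcal B}-R^{i-1})$ over $\mathcal H_J$. Obtain $R^i$ from $(H^i)^Tr_{\mathcal B}$ by keeping the $\lfloor\alpha m\rfloor$ entries of largest magnitude in each row. Call the last filter $\widetilde H$.
4. For $\ell\in\mathcal C$, estimate $\psi_{J^c\ell}$ by $(\widehat\phi_\ell)_{J^c}$. Estimate $\psi_{J\ell}$ by soft-thresholding each entry of $\widetilde H^Tr_\ell$ at $\lambda$.
5. Rotate the folds to estimate the remaining columns. Call the result $\widetilde\psi$.

### 4.2. Statistical guarantees

**Theorem 5.**

*(a) For each $\delta\in(0,1)$ there are $c_1,c,C_2,C>0$, depending only on $(\gamma,\kappa_0,\delta)$, with the following property. Let $1\le s\le c\min(m,n/L)$ and $k=\lfloor c_1\min(m,n/L)\rfloor$. Under every model in $\mathcal M_2(s)$, with probability at least $1-\delta$,*

$$\mathrm{Err}(\widetilde\Psi)\le Cs\log(pm)\Big(\frac Ln+\frac1m\Big).$$

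*(b) There is $c'>0$, depending only on $\gamma$, such that if $1\le s\le c'(p\wedge m)$ and $s\log(p/s)\le n$, then*

$$\inf_{\widehat\Psi}\ \sup_{\mathcal M_2(s)}\ \mathbb P\Big\{\mathrm{Err}(\widehat\Psi)\ge c'\Big(\frac{s\log(p/s)}n+\frac{s\log\{(p\wedge m)/s\}}m\Big)\Big\}\ge c' .$$

Suppose $\log(pm)\asymp\log\{(p\wedge m)/s\}$. Then the two bounds differ by at most a factor $L$, and they agree if $p=O(n)$ or $m=O(n/L)$.

The restriction on rows is needed for this rate, because the construction behind Theorem 4 gives error of order $m^{-1/2}$ with a single dense row. It is not needed for consistency.

**Proposition 6.** *Let Assumptions 1–3 hold, and let each column of $\Psi^*$ have at most $s\ge1$ nonzero entries. For each $\delta\in(0,1)$ there are $c,C>0$, depending only on $(\gamma,\kappa_0,\delta)$, with the following property. If $s\log(pm)\le c\min(m,n/L)$, a polynomial-time estimator satisfies, with probability at least $1-\delta$,*

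$$\mathrm{Err}\le C\Big\{\Big(\frac{sL\log(pm)}n\Big)^{1/2}+\Big(\frac{s\log(pm)}m\Big)^{1/4}\Big\}.$$

## 5. Discussion

With many responses, overlap and independence of the mechanisms suffice to recover the direct effects themselves. These assumptions are substantive. Effects that are systematically aligned with the hidden term remain confounded. For fixed $m$, the projection $\Theta^*$ of [1] is still the natural target. When a factor model with few strong factors is known to hold, methods that exploit it can have a smaller dependence on $m$.

Several questions remain open. We do not know whether the factor $L$ can be removed in polynomial time, or whether every $\alpha<1$ is admissible in Theorem 5. We do not claim that the rate in Proposition 6 is optimal. Our tuning constants depend on bounds for $\gamma$ and $\kappa_0$, and we have not studied data-driven tuning, numerical performance or confidence intervals.

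## Appendix A. Main proofs

### A.1. Proof of Proposition 1

Let $T$ be the union of the two row supports, and discard the other rows. Let $H$ and $H'$ be the filters of Lemma 1 for $uu^T$ and $u'u'^T$. Put $D=\psi'-\psi$ and $F=u\psi^T-u'\psi'^T$. Since $x_TD=u-u'$, we have $D=H^T(u-u')=H'^T(u-u')$. Hence

$$\langle D,\psi'\rangle=\langle H^Tu,D\rangle+\langle H,F\rangle,\qquad \langle D,\psi\rangle=\langle H'^Tu',D\rangle+\langle H',F\rangle .$$

By Lemma 1, both $\|H^Tu\|_F^2$ and $\|H'^Tu'\|_F^2$ are at most $2s/(\kappa^2k)$, and $\|H-H'\|_{op}\le2/\kappa$. Subtracting the two identities gives

$$\|D\|_F^2\le\sqrt{8s/(\kappa^2k)}\,\|D\|_F+2\|F\|_*/\kappa .$$

The claim follows from $ab\le(a^2+b^2)/2$. ∎

### A.2. Proof of Theorem 2

In this proof $\lesssim$ hides constants depending on $\kappa$. Let $S$ be the row support of $\psi$. Put $S'=S\setminus J$ and $\varrho=(1+\|y\|_F)\sqrt{s/k}+\omega$.

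**Step 1: the missed signal.** Adding $j$ to $J$ lowers $\|P_J^\perp y\|_F^2$ by at least $\|x_j^TP_J^\perp y\|^2>4\|y\|_F^2/k$. Hence $|J|<k/4$. Define

$$\Gamma=x_J^+x_{S'}\psi_{S'\cdot},\qquad e=P_J^\perp x\psi=x_{S'}\psi_{S'\cdot}-x_J\Gamma .$$

Lemma 1 gives $\|x_J^+\|_{op}\le1/\kappa$ and $\|\psi_{S'\cdot}\|_F^2+\|\Gamma\|_F^2\le\|e\|_F^2/\kappa^2$. Since $e=eP_\psi$, the stopping rule yields

$$\|e\|_F^2=\langle\psi_{S'\cdot},x_{S'}^TP_J^\perp y\rangle-\langle e,uP_\psi\rangle\le2\|y\|_F\sqrt{s/k}\,\|\psi_{S'\cdot}\|_F+\omega\|e\|_F .$$

Therefore

$$\|e\|_F+\|\Gamma\|_F+\|\psi_{S'\cdot}\|_F\lesssim\varrho.\tag{A.1}$$

Every $H\in\mathcal H_J$ satisfies

$$H^Ty=\psi_{J\cdot}+H^Tu+\Gamma+H^Te.\tag{A.2}$$

**Step 2: a feasible filter that removes $u$.** Let $W=(I+kuu^T)^{-1}$. For $T\supseteq J$ with $|T|\le k$, let $H(T)$ consist of the columns of $H_T$ indexed by $J$. By Lemma 1,

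$$H(T)\in\mathcal H_J,\qquad \|H(T)^Tu\|_{op}\le t,\qquad x_j^TH(T)=0\ \text{ for } j\in T\setminus J .$$

The matrix $Q(T)=W^{-1/2}H(T)\widehat\Phi$ satisfies $\|Q(T)\|_F\le\|y\|_F/\kappa^2$, and its columns lie in the span of $W^{1/2}x_T$.

Let $T'=T\cup\{j\}$ with $j\notin T$ and $|T'|\le k$. Since $x_T^TH(T')=x_T^TH(T)$, the columns of $Q(T')-Q(T)$ are orthogonal to that span. Using $\|W^{1/2}x_j\|\le1$ and $x_j^TH(T')=0$, we obtain

$$\|Q(T')\|_F^2-\|Q(T)\|_F^2=\|Q(T')-Q(T)\|_F^2\ge\|x_j^TH(T)\widehat\Phi\|^2 .$$

Start from $T=J$, and repeatedly add an index at which $H(T)$ violates (2.2). Each addition raises $\|Q(T)\|_F^2$ by more than $4\|y\|_F^2/(\kappa^4k)$. There are thus fewer than $k/4$ additions, and $|T|$ never exceeds $k$. The final filter $H^*=H(T)$ is feasible, and all rows of $H^{*T}u$ have norm at most $t$.

**Step 3: comparison with $H^*$.** Put

$$G=\mathcal S_t(\psi_{J\cdot}),\qquad \widehat\zeta=\widehat H^Ty-\psi_{J\cdot},\qquad \zeta^*=H^{*T}y-\psi_{J\cdot}.$$

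Let $\beta$ be as in Lemma 4, for the set of matrices whose rows have norm at most $t$. That lemma and the optimality of $\widehat H$ give

$$\|\widehat\psi_{J\cdot}-G\|_F^2\le\beta(\psi_{J\cdot},\widehat\zeta)\le\beta(\psi_{J\cdot},\zeta^*)+2\langle G,\zeta^*-\widehat\zeta\rangle.\tag{A.3}$$

The function $\beta$ is a sum over rows. Write $N=\Gamma+H^{*T}e$, so that $\zeta^*=H^{*T}u+N$ by (A.2). A row $j\in S$ contributes at most $\|\zeta^*_{j\cdot}\|^2\le2t^2+2\|N_{j\cdot}\|^2$. A row $j\notin S$ contributes $\|\mathcal S_t(\zeta^*_{j\cdot})\|^2\le\|N_{j\cdot}\|^2$. By (A.1), $\beta(\psi_{J\cdot},\zeta^*)\lesssim\varrho^2$.

**Step 4: the cross term.** Put $\Delta=H^*-\widehat H$. Then $\Delta^Tx_J=0$, $\|\Delta\|_{op}\le2/\kappa$ and $\zeta^*-\widehat\zeta=\Delta^T(u+e)$. The rows of $G$ are multiples of rows of $\psi$, so

$$|\langle G,\Delta^Tu\rangle|=|\langle G,\Delta^TuP_\psi\rangle|\lesssim\omega\|\psi\|_F .$$

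Next, $\widehat\Phi P_\psi=\psi_{J\cdot}+\Gamma+x_J^+uP_\psi$ and $\|G-\psi_{J\cdot}\|_F\le t\sqrt s$. Hence $\|G-\widehat\Phi P_\psi\|_F\lesssim\varrho$, and

$$|\langle G-\widehat\Phi P_\psi,\Delta^Te\rangle|\lesssim\varrho^2.$$

Finally, both filters satisfy (2.2), so

$$|\langle\widehat\Phi P_\psi,\Delta^Te\rangle|=|\langle x_{S'}^T\Delta\widehat\Phi,\psi_{S'\cdot}\rangle|\lesssim\|y\|_F\sqrt{s/k}\,\|\psi_{S'\cdot}\|_F\lesssim\varrho^2 .$$

Thus (A.3) is at most a constant times $\varrho^2+\omega\|\psi\|_F$. The two remaining errors, $\|G-\psi_{J\cdot}\|_F$ and $\|\psi_{S'\cdot}\|_F$, are $\lesssim\varrho$. ∎

### A.3. Proof of Theorem 3

By Assumption 2, the second moment matrix of a row of $\mathbf U$ is diagonal, with entries at most $\gamma^2$. Hence $\mathbb E\omega^2\le\gamma^2(s\wedge m)/m$. Put $M=6\gamma^2/\delta$. By Markov's inequality, with probability at least $1-\delta/2$,

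$$\|u\|_F^2\le M,\qquad\|x\psi\|_F^2\le M,\qquad\omega^2\le M(s\wedge m)/m .$$

For small $c_1$, the integer $q=\lfloor c_1n/L\rfloor$ satisfies $q\log(e+p/q)\le c_0n$, where $c_0$ is from Lemma 2. We may also assume $c_1M\le1/4$. For small $c$, we have $s\le q/4$ and $6e^{-c_0n}\le\delta/2$.

Apply Lemma 2 twice with $\Omega=uu^T$. With probability at least $1-\delta$, the bounds above hold, $\max_j\|x_j\|\le1$, and $uu^T$ has both $(q,q)$-overlap and $(2s,\lfloor c_1n\rfloor)$-overlap. On this event $\|\psi\|_F\le\sqrt M/\kappa$ and $\|y\|_F\le2\sqrt M$.

Theorem 2 now gives the bound for $\widehat\Psi$. The true $\psi$ is feasible in the definition of $\check\psi$, and $\|u\psi^T\|_*\le\omega\|\psi\|_F$. Proposition 1 therefore gives the bound for $\check\Psi$. ∎

### A.4. Proof of Theorem 5(a)

Here $\lesssim$ hides constants depending on $(\gamma,\kappa_0,\delta)$. Let $\Omega$ be $1/n$ times the covariance matrix of $(g_1(Z_i))_{i\le n}$ given $Z_1,\dots,Z_n$. Define

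$$|z|^2=z^T\Omega z+\|z\|^2/k\quad(z\in\mathbb R^n),\qquad \varrho^2=s\log(pm)/k .$$

Take $M$ large, then $c_1$ small, then $c$ small. By Markov's inequality and Lemmas 2 and 3, the following hold with probability at least $1-\delta/2$:

- $\mathrm{tr}\,\Omega$, $\|u\|_F^2$ and $\|x\psi\|_F^2$ are at most $M$;
- $\max_j\|x_j\|\le1$, and $\Omega$ has $(k,k)$-overlap;
- inequalities (B.2) and (B.3) hold.

Given $(X_i,Z_i)_{i\le n}$, the columns of $u$ are independent, and $\sqrt m\,z^Tu_\ell$ is $\gamma|z|$ sub-Gaussian. Hence, for any $p$ vectors $z$ that depend on the responses only through other folds,

$$|z^Tu_\ell|\le2\gamma|z|\sqrt{\log(pm)/m}\tag{A.4}$$

holds for all of them and all $\ell$ in a given fold, except with probability $2/(pm)$. We use (A.4) a bounded number of times. Since $m\ge1/c$, these failures have total probability below $\delta/2$. It suffices to treat one rotation of the folds.

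**Step 1: the predictors outside $J$ are nearly unconfounded.** As before, $|J|<k/4$. Apply (B.3) to $y_{\mathcal A}$ and $z=P_J^\perp x_j$. The stopping rule gives $|P_J^\perp x_j|\lesssim k^{-1/2}$ for every $j$. By (A.4), for large $C_2$,

$$\|x^TP_J^\perp u_\ell\|_\infty\le\lambda/4\qquad(\ell\notin\mathcal A).$$

**Step 2: the lasso.** Fix $\ell\notin\mathcal A$. Let $\phi_\ell$ equal $\psi_{\cdot\ell}$ off $J$ and $\psi_{J\ell}+x_J^+u_\ell$ on $J$. Then $y_\ell=x\phi_\ell+P_J^\perp u_\ell$. Put $v=\widehat\phi_\ell-\phi_\ell$. Comparing the objective at $\widehat\phi_\ell$ and $\phi_\ell$ gives

$$\|xv\|^2+\tfrac\lambda2\|v_{J^c}\|_1\le2\lambda\sqrt s\,\|v\|.$$

Replace $v_{J^c}$ by an average of $k'=\lfloor k/2\rfloor$ independent copies of a random vector that equals $\mathrm{sign}(v_j)\|v_{J^c}\|_1e_j$ with probability $|v_j|/\|v_{J^c}\|_1$, for $j\notin J$. Here $e_j$ is the $j$th coordinate vector. The result is $k$-sparse and has mean $v$. Applying Lemma 1 to it and taking expectations, we get

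$$\kappa^2\|v\|^2\le\|xv\|^2+\|v_{J^c}\|_1^2/k'\le2\lambda\sqrt s\,\|v\|+16s\|v\|^2/k' .$$

For small $c$ this yields $\|v\|+\|xv\|\lesssim\lambda\sqrt s$.

Collect these vectors as the columns of a matrix $V$. Then $\|V\|_F+\|xV\|_F\lesssim\varrho$, which controls the rows outside $J$. On the columns outside $\mathcal A$, every $H\in\mathcal H_J$ satisfies

$$H^Tr=\psi_{J\cdot}+H^Tu+N(H),\qquad N(H)=V_{J\cdot}-H^TxV.\tag{A.5}$$

Thus $\|N(H)\|_F\le\nu$ uniformly in $H$, for some $\nu\lesssim\varrho$.

**Step 3: the iteration contracts.** Let $H^*=H_J$ be the filter of Lemma 1 for $\Omega$. Its columns $h$ satisfy $|h|\le1/(\kappa\sqrt k)$, so (B.2) gives $d_t(H^{*T}u_{\mathcal B})=0$.

Put $\epsilon_i=d_t(R^i-\psi_{J\mathcal B})$. By (1.2) and (A.5), the $i$th objective at $H^*$ is at most $\epsilon_{i-1}+\nu$. The same holds at $H^i$, and a second use of (1.2) gives

$$d_{3t}\{(H^i)^Tu_{\mathcal B}\}\le2\epsilon_{i-1}+2\nu .$$

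Let $h_j$ be the columns of $H^i$, and put $a_j=(\|h_j^Tu_{\mathcal B}\|-3t)_+$. The last display bounds $\|a\|$. Since $\|h_j\|/\sqrt k\le t$, (B.3) gives

$$|h_j|\le C_1(4t+a_j).\tag{A.6}$$

Let $I$ be the union of the supports of $R^i_{j\cdot}$ and $\psi_{j\mathcal B}$, so that $|I|\le2\alpha m$. The row $R^i_{j\cdot}$ is a best $\lfloor\alpha m\rfloor$-sparse approximation to the restriction of $h_j^Tr_{\mathcal B}$ to $I$. By (A.5), (B.2) and (A.6),

$$\|R^i_{j\cdot}-\psi_{j\mathcal B}\|\le2\|h_j^Tu_I\|+2\|N(H^i)_{j\cdot}\|\le t+a_j/4+2\|N(H^i)_{j\cdot}\| .$$

Therefore $\epsilon_i\le\|a\|/4+2\nu\le\epsilon_{i-1}/2+3\nu$. We have $\epsilon_0\le\|\psi\|_F\le\sqrt M/\kappa$ and $\varrho\ge k^{-1/2}$. At the last iteration, it follows that $\|a\|\lesssim\varrho$.

**Step 4: the third fold.** The filter $\widetilde H$ does not use $y_{\mathcal C}$. If $a_j\le t$, then (A.4) and (A.6) bound every entry of $h_j^Tu_{\mathcal C}$ by $\lambda$, for large $C_2$. If $a_j>t$, then (B.2) and (A.6) give $\|h_j^Tu_{\mathcal C}\|\le5C_1^2a_j$. Hence

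$$\widetilde H^Tr_{\mathcal C}=\psi_{J\mathcal C}+\zeta+N',\qquad\max_{j,\ell}|\zeta_{j\ell}|\le\lambda,\qquad\|N'\|_F\lesssim\varrho .$$

Soft-thresholding is nonexpansive, and $\psi$ has at most $sm$ nonzero entries. The error on this block is therefore at most $\|N'\|_F+2\lambda\sqrt{sm}\lesssim\varrho$. ∎

### A.5. Proof of Proposition 6

Take $k=\lfloor c_1\min\{n/L,\sqrt{sm\log(pm)}\}\rfloor$ and run Steps 1 and 2 of Algorithm 2. Their analysis did not use row sparsity, so (A.5) still holds.

Let $\mathcal T$ denote entrywise soft-thresholding at $\lambda$. Choose $\widehat H\in\mathcal H_J$ to minimize $\|\mathcal T(H^Tr_{\mathcal C})\|_F$, and estimate $\psi_{J\mathcal C}$ by $\mathcal T(\widehat H^Tr_{\mathcal C})$. Treat the other rows and folds as in Algorithm 2.

Put $G=\mathcal T(\psi_{J\mathcal C})$ and let $H^*$ be as in Section A.4. By (A.4), the entries of $H^{*T}u_{\mathcal C}$ are at most $\lambda$ in magnitude. Repeat Step 3 of Section A.2 with entries in place of rows, using Lemma 4 for a cube. This gives

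$$\|\mathcal T(\widehat H^Tr_{\mathcal C})-G\|_F^2\lesssim sm\lambda^2+\nu^2+\nu\|G\|_F+\|u_{\mathcal C}G^T\|_* .$$

The matrix $G$ has fewer than $k$ rows, does not use $y_{\mathcal C}$, and satisfies $\|G\|_F\lesssim1$. Its last term is at most $\sqrt k\,\|u_{\mathcal C}G^T\|_F$. Given the pairs $(X_i,Z_i)$ and $y_{\mathcal A}$, the expectation of $\|u_{\mathcal C}G^T\|_F^2$ is $\lesssim1/m$.

By Markov's inequality, the total squared error is $\lesssim\varrho^2+\varrho+\sqrt{k/m}$ with the required probability. Substituting the value of $k$ completes the proof. ∎

### A.6. Proofs of Theorems 4 and 5(b)

It suffices to prove each of the four terms separately. Throughout, $X$ and the errors are standard Gaussian.

**A testing bound.** Consider $sm$ disjoint blocks of entries of $\Psi^*$. Each block independently takes one of $Q\ge2$ equally likely values, any two of which are at squared distance $2a^2$. Suppose the Kullback–Leibler divergence between the laws of the data is at most $\tau\|\Psi-\Psi'\|_F^2$. Set $a^2=\log Q/(32\tau)$.

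Given all other blocks, every test for one block errs with probability at least $1/4$. This follows from Fano's inequality if $Q\ge4$, and from Pinsker's inequality otherwise. Hence the prior support point nearest to $\widehat\Psi$ is wrong in at least $1/8$ of the blocks with probability at least $1/7$. By the triangle inequality,

$$\mathbb P\{\mathrm{Err}(\widehat\Psi)\ge s\log Q/(512\tau)\}\ge1/7.\tag{A.7}$$

For $\mathcal M_1(s)$, the blocks are the single entries of the first $s$ rows, with values $0$ and $\sqrt2a$.

For $\mathcal M_2(s)$, split the responses into $b=\lceil2/\alpha\rceil$ groups of size at most $\alpha m$. From the first $p'$ predictors form $bs$ disjoint sets of size $Q=\lfloor p'/(bs)\rfloor$, and assign $s$ sets to each group. Each response has exactly one entry equal to $a$ in each set assigned to its group. Both sparsity constraints then hold, and $\log Q\ge\frac12\log(p'/s)$ for small $c'$.

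**The terms in $n$.** Take $g_\ell=0$ and $p'=p$, so that $\tau=n/2$. The signal bound in Assumption 2 holds because $s\log Q\le n$. Now (A.7) gives $s/n$ and $s\log(p/s)/n$.

**A linear Gaussian family.** Let $Z=A^TX+\xi$ with $\xi\sim N(0,I_K)$ independent of $X$. Let $g_\ell(z)=B_\ell^Tz$, where the $K\times m$ matrix $B$ has independent $N(0,1/K)$ entries. If $\|A\|_{op}\le1$, then

$$\tfrac12I\preceq\mathrm{Cov}(X\mid Z)=(I+AA^T)^{-1}\preceq I,\qquad\mathbb Eg_\ell(Z)^2\le2 .$$

If also $\|\Psi^*\|_F^2\le m$, Assumptions 1–3 hold.

Give the first $p'\le K$ rows of $A$ independent $N(0,\varepsilon^2/K)$ entries, with $\varepsilon=1/100$, and set its other rows to zero. By (F3) below, $\|A\|_{op}>1$ has probability at most $2\varepsilon$.

Reveal $B$ and $F=\Psi^*+AB$ to the estimator. Since $Y=F^TX+B^T\xi+E$, the sample contains no further information about $\Psi^*$. Given $B$, the first $p'$ rows of $F-\Psi^*$ are independent $N(0,\varepsilon^2B^TB/K)$.

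**The term in $m$ for $\mathcal M_2(s)$.** Take $p'=p\wedge m$ and $K=100m$. By (F3), $B^TB\succeq I/4$ with probability at least $0.999$. On this event (A.7) applies with $\tau=2K/\varepsilon^2$. The signal bound holds because $s\log Q\le m$. After discarding the event $\|A\|_{op}>1$, a probability above $0.1$ remains, which gives the required term.

**The term in $m$ for $\mathcal M_1(s)$.** Take $p'=s$ and $K=\lceil\sqrt{sm}\rceil$. For small $c$ we have $s\le K\le m/16$. Give the first $s$ rows of $\Psi^*$ independent $N(0,\varepsilon^2/s)$ entries.

By (F3), all $K$ squared singular values of $B$ are at least $m/(4K)$, except with probability $e^{-m/32}$. Work in the right singular basis of $B$. Then $sK$ coordinates of $\Psi^*$ are observed with independent Gaussian noise of variance at least $\varepsilon^2m/(4K^2)\ge\varepsilon^2/(16s)$. Their posterior laws are independent Gaussians with variance at least $\varepsilon^2/(17s)$.

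By Anderson's inequality,

$$\mathbb P\{\|\widehat\Psi-\Psi^*\|_F^2\le\varepsilon^2K/68\mid F,B\}\le\mathbb P(\chi^2_{sK}\le sK/4)\le1/2 .$$

The prior leaves the model class with probability at most $2\varepsilon+\varepsilon^2$. Since $K/m\ge\sqrt{s/m}$, the proof is complete. ∎

## Appendix B. Auxiliary lemmas

We use three standard facts.

- **(F1)** [20]. If $\zeta$ is $1$ sub-Gaussian and $\Lambda\succeq0$, then $\zeta^T\Lambda\zeta\le(\sqrt{\mathrm{tr}\,\Lambda}+\sqrt{2r\|\Lambda\|_{op}})^2$ with probability at least $1-e^{-r}$.
- **(F2)** [21]. Let $\xi\in\mathbb R^d$ have independent $\gamma$ sub-Gaussian coordinates, and let $P$ be an orthogonal projection. Then $|\xi^TP\xi-\mathbb E\xi^TP\xi|\le\epsilon d$ with probability at least $1-2e^{-c(\gamma,\epsilon)d}$.
- **(F3)** [22]. An $a\times b$ standard Gaussian matrix with $a\ge b$ has expected operator norm at most $\sqrt a+\sqrt b$. Its least singular value is at least $\sqrt a-\sqrt b-r$ with probability at least $1-e^{-r^2/2}$.

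**Lemma 2.** *Under Assumption 1 there is $c_0=c_0(\gamma,\kappa_0)>0$ with the following property. Let $\Omega\succeq0$ be a function of $(Z_1,\dots,Z_n,\mathbf U)$, let $k>0$, and let $q\ge1$ satisfy $q\log(e+p/q)\le c_0n$. With probability at least $1-3e^{-c_0n}$, we have $\max_j\|x_j\|\le1$, and $\Omega$ has $(q,k)$-overlap whenever $k\,\mathrm{tr}\,\Omega\le n/4$.*

*Proof.* Take $c_0\le1/4$. The hypothesis gives $\log p\le c_0n$ and $q\le n/4$. The bound on the columns follows from (F1) with $r=n/2$ and a union bound.

Condition on $(Z_1,\dots,Z_n,\mathbf U)$, and suppose $k\,\mathrm{tr}\,\Omega\le n/4$. Write $\mathbf X=\mu+\Xi$, where $\mu$ is the conditional mean. The rows of $\Xi$ are independent and $\gamma$ sub-Gaussian, with covariance at least $\kappa_0I$.

Fix $T$ of size $q\wedge p$. Let $P$ project onto the subspace orthogonal to the columns of $\mu_T$ and to the eigenvectors of $\Omega$ with eigenvalue above $1/k$. Then $\mathrm{tr}\,P\ge n/2$ and $(I+k\Omega)^{-1}\succeq P/2$. Consequently,

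$$\mathbf X_T^T(I+k\Omega)^{-1}\mathbf X_T\succeq\tfrac12\Xi_T^TP\Xi_T,\qquad\mathbb E\,\Xi_T^TP\Xi_T\succeq\tfrac12\kappa_0nI .$$

Apply (F2) on a $1/4$-net of the unit sphere. This gives $\Xi_T^TP\Xi_T\succeq\kappa_0nI/4$, except with probability $2\cdot9^qe^{-c'n}$, where $c'=c'(\gamma,\kappa_0)$. The number of sets $T$, multiplied by $9^q$, is at most $e^{5c_0n}$. Choosing $c_0\le c'/6$ completes the proof. ∎

**Lemma 3.** *Let Assumptions 2 and 3 hold, with $\Omega$ and $|\cdot|$ as in Section A.4. There are $C_1\ge1$ and $\alpha>0$, depending only on $\gamma$, with the following property. Condition on $(X_i,Z_i)_{i\le n}$, and suppose*

$$\mathrm{tr}\,\Omega\le M,\qquad\|x\psi\|_F^2\le M,\qquad 1\le k\le n,\qquad k(M+1)\le\alpha m.\tag{B.1}$$

*With probability at least $1-11e^{-\alpha m}$, for all $z\in\mathbb R^n$, all sets $|I|\le2\alpha m$ and each fold $\mathcal F$,*

$$\|z^Tu\|\le C_1|z|,\qquad\|z^Tu_I\|\le|z|/(8C_1),\tag{B.2}$$

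$$|z|\le C_1\big\{\min(\|z^Tu_{\mathcal F}\|,\|z^Ty_{\mathcal F}\|)+\|z\|/\sqrt k\big\}.\tag{B.3}$$

*Proof.* Put $\bar u=(\Omega+I/k)^{-1/2}u$. For a fixed unit vector $a$, Assumption 3 gives $\sqrt m\,\bar ua=\gamma\Lambda^{1/2}\zeta$, where $\zeta$ is $1$ sub-Gaussian and $\Lambda=(\Omega+I/k)^{-1}(\Omega+I/n)$. By (B.1), $\Lambda\preceq I$ and $\mathrm{tr}\,\Lambda\le k(M+1)\le\alpha m$.

Let $P$ be a fixed orthogonal projection of rank $d$ in $\mathbb R^m$. Applying (F1) on a $1/2$-net of the unit sphere of its range gives

$$\|\bar uP\|_{op}\le C_0\sqrt{(d+\alpha m+r)/m}\tag{B.4}$$

with probability at least $1-e^{-r}$, where $C_0=C_0(\gamma)$. Taking $P=I_m$ and $r=\alpha m$ gives $\|z^Tu\|\le2C_0|z|$. A union bound over coordinate projections gives $\|z^Tu_I\|\le C_0'\sqrt{\alpha\log(1/\alpha)}\,|z|$, with $C_0'=C_0'(\gamma)$. Each statement fails with probability at most $e^{-\alpha m}$.

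For (B.3), write $z=z_1+z_2$, where $z_1$ lies in the span of the eigenvectors of $\Omega$ with eigenvalue above $1/k$, and $z_2$ is orthogonal to it. This span has dimension at most $\alpha m$, and $|z_2|\le\sqrt{2/k}\,\|z\|$.

On this span, $\mathbb E\|z_1^Tu_{\mathcal F}\|^2\ge z_1^T\Omega z_1/4\ge|z_1|^2/8$. For small $\alpha$, (F2) and a $1/4$-net give $|z_1|\le4\|z_1^Tu_{\mathcal F}\|$ uniformly, except with probability $2e^{-\alpha m}$. Hence

$$|z|\le4\|z^Tu_{\mathcal F}\|+(8C_0+1)\sqrt{2/k}\,\|z\|.\tag{B.5}$$

Now let $P$ project onto the right singular vectors of $x\psi_{\mathcal F}$ with singular value above $k^{-1/2}$. Its rank is at most $\alpha m$. We have

$$u_{\mathcal F}=u_{\mathcal F}P+y_{\mathcal F}(I-P)-x\psi_{\mathcal F}(I-P).$$

So (B.4) gives, except with probability $e^{-\alpha m}$,

$$\|z^Tu_{\mathcal F}\|\le C_0\sqrt{3\alpha}\,|z|+\|z^Ty_{\mathcal F}\|+\|z\|/\sqrt k .$$

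Insert this in (B.5), and absorb the first term when $4C_0\sqrt{3\alpha}\le1/2$. This proves (B.3) with a constant $C_1\ge2C_0$ that does not depend on $\alpha$. Finally, decrease $\alpha$ until $C_0'\sqrt{\alpha\log(1/\alpha)}\le1/(8C_1)$. ∎

**Lemma 4.** *Let $\Pi$ be the projection onto a closed convex set. Put $\mathcal S(a)=a-\Pi(a)$ and*

$$\beta(a,z)=\|\mathcal S(a+z)\|^2-\|\mathcal S(a)\|^2-2\langle\mathcal S(a),z\rangle .$$

*Then $\|\mathcal S(a+z)-\mathcal S(a)\|^2\le\beta(a,z)\le\|z\|^2$.*

*Proof.* The middle term minus the left term equals $-2\langle\mathcal S(a),\Pi(a+z)-\Pi(a)\rangle$, which is nonnegative by the projection property. The upper bound follows from $\|\mathcal S(a+z)\|\le\|a+z-\Pi(a)\|=\|\mathcal S(a)+z\|$. ∎

## References

1. Bing, X., Ning, Y. and Xu, Y. (2022). Adaptive estimation in multivariate response regression with hidden variables. *Ann. Statist.* 50, 640–672.
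2. Bing, X., Cheng, W., Feng, H. and Ning, Y. (2024). Inference in high-dimensional multivariate response regression with hidden variables. *J. Amer. Statist. Assoc.* 119, 2066–2077.
3. Leek, J. T. and Storey, J. D. (2007). Capturing heterogeneity in gene expression studies by surrogate variable analysis. *PLoS Genet.* 3, e161.
4. Wang, J., Zhao, Q., Hastie, T. and Owen, A. B. (2017). Confounder adjustment in multiple hypothesis testing. *Ann. Statist.* 45, 1863–1894.
5. Lee, S., Sun, W., Wright, F. A. and Zou, F. (2017). An improved and explicit surrogate variable analysis procedure by coefficient adjustment. *Biometrika* 104, 303–316.
6. McKennan, C. and Nicolae, D. (2019). Accounting for unobserved covariates with varying degrees of estimability in high-dimensional biological data. *Biometrika* 106, 823–840.
7. Ouyang, J., Cui, C., Chen, Y., Tan, K. M. and Xu, G. (2026). Inference on generalized latent variable models with high-dimensional responses and covariates. arXiv:2604.27305.
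8. Ćevid, D., Bühlmann, P. and Meinshausen, N. (2020). Spectral deconfounding via perturbed sparse linear models. *J. Mach. Learn. Res.* 21.
9. Du, J.-H., Roeder, K. and Wasserman, L. (2024). Assumption-lean post-integrated inference with surrogate control outcomes. arXiv:2410.04996.
10. Feng, Y. (2020). Causal inference in possibly nonlinear factor models. arXiv:2008.13651.
11. Freeman, H. and Weidner, M. (2023). Linear panel regressions with two-way unobserved heterogeneity. *J. Econometrics* 237.
12. Kang, H. M., Ye, C. and Eskin, E. (2008). Accurate discovery of expression quantitative trait loci under confounding from spurious and genuine regulatory hotspots. *Genetics* 180, 1909–1925.
13. Janzing, D. and Schölkopf, B. (2018). Detecting confounding in multivariate linear models via spectral analysis. *J. Causal Inference* 6.
14. Capon, J. (1969). High-resolution frequency-wavenumber spectrum analysis. *Proc. IEEE* 57, 1408–1418.
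15. Cox, H., Zeskind, R. and Owen, M. (1987). Robust adaptive beamforming. *IEEE Trans. Acoust. Speech Signal Process.* 35, 1365–1376.
16. Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. *J. Mach. Learn. Res.* 15, 2869–2909.
17. Tropp, J. A., Gilbert, A. C. and Strauss, M. J. (2006). Algorithms for simultaneous sparse approximation. Part I: Greedy pursuit. *Signal Process.* 86, 572–588.
18. Bhatia, K., Jain, P. and Kar, P. (2015). Robust regression via hard thresholding. *Adv. Neural Inf. Process. Syst.* 28.
19. Oliveira, R. I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. *Probab. Theory Related Fields* 166, 1175–1194.
20. Hsu, D., Kakade, S. M. and Zhang, T. (2012). A tail inequality for quadratic forms of subgaussian random vectors. *Electron. Commun. Probab.* 17.
21. Rudelson, M. and Vershynin, R. (2013). Hanson–Wright inequality and sub-Gaussian concentration. *Electron. Commun. Probab.* 18.
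22. Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces* 1, 317–366.
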